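\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
\newtheorem{exa}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\Aff}{\mathrm{Aff}^{+}(\R)}

\title{Existence of generalized complex structures on transitive Courant algebroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $\g=\mathfrak{sl}(2,\R)\oplus\R^{5}$ be endowed with an invariant scalar
product of neutral signature. We prove that, over any closed manifold $M$ of even
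dimension, the transitive Courant algebroid $T^*M\oplus\g\oplus TM$ admits a
generalized complex structure if and only if it admits a generalized almost
complex structure. This happens exactly when $M$ is stably almost complex, for
instance when $M$ is an orientable four-manifold or a homotopy sphere. Our
construction also shows that every closed stably almost complex $2n$-manifold is
log symplectic with normal crossings, and that its product with $2n+1$ copies of
the affine group of the line carries an invariant symplectic form.

\medskip\noindent
{\it Keywords:} Courant algebroids, generalized complex structures, Dirac
generating operators, log symplectic structures.
\end{abstract}

\tableofcontents

\section{Introduction}

Generalized complex structures were introduced by Hitchin \cite{hitchin} and
Gualtieri \cite{gualtieri} as a common generalization of complex and symplectic
structures. A basic problem of the subject is to decide which closed manifolds
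carry them. An almost complex structure is necessary. Surgeries have produced many
examples which are neither complex nor symplectic \cite{CG-surgery,CKW}, but these
belong to special families. In the other direction, Cavalcanti and Wensink \cite{CW}
recently found almost complex four-manifolds with no generalized complex structure
that is stable or of constant type.

The notion makes sense on any Courant algebroid, and both heterotic string theory
and $T$-duality lead to transitive Courant algebroids which are not exact
\cite{BH,CD}. Cort\'es and David \cite{CD} proved that a $T$-duality between
transitive Courant algebroids identifies their invariant sections and intertwines
their Dirac generating operators. One of their motivations was to transport
integrable structures, as studied in \cite{CD-spinors}, from one side to the other.
This presupposes a supply of such structures. For generalized complex structures on
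transitive Courant algebroids there is by now a local theory \cite{CD-darboux} and
a deformation theory \cite{CP}. The only general existence theorem we know of is
three-dimensional: Porti and Rubio \cite{PR} constructed $B_3$-generalized complex
structures on all closed orientable three-manifolds.

In this article we solve the existence problem, for a fixed quadratic Lie algebra,
on all closed manifolds of even dimension. For $\g=\mathfrak{sl}(2,\R)\oplus\R^5$
we show that $T^*M\oplus\g\oplus TM$ admits a generalized complex structure as soon
as it admits a generalized almost complex structure, that is, as soon as $M$ is
stably almost complex (see Theorem~\ref{main}). Thus integrability imposes no
condition on the manifold. The Lie algebra depends neither on $M$ nor on its
dimension, and there is no restriction on the fundamental group or on the real
cohomology ring. The same statement holds for a solvable and for a semi-simple Lie
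algebra, see Theorem~\ref{main} and Corollary~\ref{heterotic}.

Our construction also settles an existence problem in Poisson geometry. A closed
log symplectic $2n$-manifold with smooth singular locus must have a class
$a\in H^2(M,\R)$ with $a^{n-1}\neq0$ \cite{MO}, and further obstructions are given
in \cite{cavalcanti}. Singular loci with normal crossings were considered in
\cite{GLPR,MS}. In Theorem~\ref{log} we prove that, once normal crossings are
allowed, every closed stably almost complex manifold of even dimension is log
symplectic.

The proofs use two known results of contact topology: the decomposition of a stably
almost complex manifold into two Liouville domains with the same boundary
\cite{baykur,breen}, and the open book theorem of Giroux and Mohsen \cite{giroux}.
By iterating the latter we obtain action-angle coordinates near infinity on the
symplectization of any closed contact manifold (Proposition~\ref{aa}). In these
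coordinates we insert poles which make the common boundary cosymplectic, so that
the two domains can be glued. Several ideas here have precedents. Eliashberg
\cite{eliashberg} used an open book to pass from a three-dimensional contact
boundary to a symplectic fibration. Gluing along cosymplectic boundaries appears in
\cite{cavalcanti,FMM}, and pure spinors defined by complex logarithmic forms appear
in \cite{CG-stable,CKW}.

We do not decide the existence problem for exact Courant algebroids ($\g=0$). The
non-abelian part of $\g$ is what allows us to cross the common boundary of the two
domains. We also do not prescribe the homotopy class of the structure.

\section{Preliminary material}

Throughout, $M$ is a closed connected manifold of dimension $2n\ge2$. It is
\textsf{stably almost complex} if $TM\oplus\R^k$ is a complex vector bundle for some
$k$. Contact structures are cooriented and contactomorphisms preserve
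coorientations. Our conventions on Courant algebroids are those of \cite{CD}.

\subsection{Transitive Courant algebroids and pure spinors}

For a quadratic Lie algebra $\g$ we denote by
$E_\g(M)=T^*M\oplus\g\oplus TM$ the standard Courant algebroid defined by the
trivial bundle $M\times\g$, the trivial connection and $R=0$, $H=0$. Its scalar
product is given by $\langle u,u\rangle=\xi(X)+\langle r,r\rangle_\g$ for
$u=\xi+r+X$, and its Dorfman bracket by
\begin{align}
\nonumber [\xi+r+X,\eta+r'+Y]={}&\mathcal L_X\eta-i_Yd\xi+2\langle dr,r'\rangle_\g\\
\label{dorfman}&+X(r')-Y(r)+[r,r']_\g+\mathcal L_XY.
\end{align}
A \textsf{generalized almost complex structure} on $E=E_\g(M)$ is a maximal
isotropic subbundle $L\subset E\otimes\C$ with $L\cap\bar L=0$. It is a
\textsf{generalized complex structure} if $\Gamma(L)$ is closed under
(\ref{dorfman}).

\begin{rem}\label{scale}{\rm
Multiplying $\langle\cdot,\cdot\rangle_\g$ by a constant $c\neq0$ does not affect the
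existence of these structures. Indeed, the map $\xi+r+X\mapsto c\xi+r+X$
intertwines the two brackets and multiplies the scalar product by $c$.}
\end{rem}

Assume that $\g=\h\oplus\h^*$ as a vector space, with
$\langle r+\alpha,r+\alpha\rangle_\g=\alpha(r)$, and that $\A:=TM\oplus\h$ has rank
$2N$. Then $E=\A\oplus\A^*$ acts on the spinor bundle $\Lambda\A^*$ by
$\gamma_{v+\alpha}=i_v+\alpha\wedge$. A complex spinor $\rho\ne0$ is \textsf{pure}
if its annihilator $L_\rho$ is maximal isotropic. We use the pairing
$(\rho,\rho')=(\rho^t\wedge\rho')_{\mathrm{top}}$, where ${}^t$ reverses the order
of the factors. Recall from \cite{gualtieri} that the pure spinors form a closed
subset of the non-zero spinors, and that a pure spinor satisfies
$L_\rho\cap\bar L_\rho=0$ if and only if $(\rho,\bar\rho)\neq0$. For
$\Omega\in\Lambda^2\A^*\otimes\C$ the spinor $e^\Omega$ is pure and
\begin{equation}\label{mukai}
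(e^\Omega,e^{\bar\Omega})=\frac{(-2i)^N}{N!}\,(\im\Omega)^N.
\end{equation}

\begin{lem}\label{criterion}
Let $D$ be an odd differential operator on $\Lambda\A^*$ such that
$\gamma_{[u,v]}=[[D,\gamma_u],\gamma_v]$ for all $u,v\in\Gamma(E)$. Let $\rho$ be a
smooth complex spinor field with $(\rho,\bar\rho)$ nowhere zero. Assume that on a
dense open set $\rho$ is a multiple of $e^\Omega$, where
$De^\Omega=\alpha\wedge e^\Omega$ for a section $\alpha$ of $\A^*\otimes\C$. Then
$L_\rho$ is a generalized complex structure.
\end{lem}

\begin{proof}
By continuity $\rho$ is pure everywhere, so $L_\rho$ is a generalized almost complex
structure. For $u,v\in\Gamma(L_\rho)$ we have, on the dense set,
$$
\gamma_{[u,v]}e^\Omega=-\gamma_v\gamma_uDe^\Omega
=-\gamma_v\gamma_u\gamma_\alpha e^\Omega=-2\langle u,\alpha\rangle\gamma_ve^\Omega=0.
$$
Hence $\gamma_{[u,v]}\rho=0$ on all of $M$.
\end{proof}

\subsection{A family of quadratic Lie algebras}\label{algebras}

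Let $\h=\R^4$, with basis $(e_1,\dots,e_4)$ and dual basis $(e^1,\dots,e^4)$. We
extend the exterior derivative to a derivation $d$ of $\Gamma(\Lambda\A^*)$ by
$$
de^2=e^1\wedge e^2,\quad de^1=de^3=de^4=0.
$$
These are the structure equations of the group $\Aff\times T^2$, where $\Aff$ is
the group of orientation preserving affine maps of the line. For $t\in\R$ we put
\begin{equation}\label{Dt}
D_t:=d+t\,e^2\wedge i_{e_2}i_{e_1}.
\end{equation}
The non-zero anticommutators of $D_t$ with the basis vectors of $\h\oplus\h^*$ are
\begin{align*}
[D_t,\gamma_{e_1}]&=e^2\wedge i_{e_2},&
[D_t,\gamma_{e_2}]&=-e^1\wedge i_{e_2}+t\,i_{e_2}i_{e_1},\\
[D_t,\gamma_{e^1}]&=t\,e^2\wedge i_{e_2},&
[D_t,\gamma_{e^2}]&=e^1\wedge e^2-t\,e^2\wedge i_{e_1}.
\end{align*}
So the formula $\gamma_{[u,v]}=[[D_t,\gamma_u],\gamma_v]$ defines on $\h\oplus\h^*$
the skew-symmetric bracket
\begin{gather*}
[e_1,e_2]=-e_2,\quad [e_1,e^2]=e^2,\quad [e^1,e_2]=-te_2,\quad [e^1,e^2]=te^2,\\
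[e_2,e^2]=-e^1-te_1,
\end{gather*}
all other brackets being zero. This is a quadratic Lie algebra of signature $(4,4)$,
which we denote by $\g_t$. Since $D_t$ is the sum of the exterior derivative of $M$
and of a constant operator on $\Lambda\h^*$, the same formula yields the bracket
(\ref{dorfman}) on all sections of $E_{\g_t}(M)$. Thus Lemma~\ref{criterion} applies
to $D_t$.

The algebra $\g_0$ is solvable, and $E_{\g_0}(M)$ is the quotient of the generalized
tangent bundle of $M\times\Aff\times T^2$ by the left action of $\Aff\times T^2$.
For $t\neq0$ the vectors $e_2,e^2,e^1+te_1$ span a copy of $\mathfrak{sl}(2,\R)$,
while $e^1-te_1,e_3,e_4,e^3,e^4$ are central. Hence
$\g_t\cong\mathfrak{sl}(2,\R)\oplus\R^5$.

Any invariant scalar product on $\mathfrak{sl}(2,\R)\oplus\R^5$ is the orthogonal
sum of a multiple of the Killing form and of a scalar product on $\R^5$. It follows
that those of neutral signature are unique up to automorphisms and a non-zero
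constant factor.

\subsection{Liouville domains and open books}

The \textsf{symplectization} of a closed contact manifold $(Y,\ker\alpha)$ is
$SY=(0,\infty)\times Y$, with Liouville form $\lambda=\tau\alpha$, symplectic form
$\omega=d\lambda$ and Liouville field $V=\tau\partial_\tau$. Contactomorphisms lift
to isomorphisms of symplectizations. A \textsf{Liouville domain} is a compact
manifold $W$ with a symplectic form $d\lambda$ whose Liouville field points outwards
along $Y=\partial W$. Its completion $\hat W$ contains $SY$ as an open subset with
compact complement.

\begin{thm}[\cite{baykur} for $n=2$, \cite{breen} in general]\label{fold}
If $M$ is stably almost complex, then it is obtained from two Liouville domains
$W_+$ and $W_-$ by identifying their boundaries through a contactomorphism.
\end{thm}

We recall how this follows from convex hypersurface theory. The open manifold
$M\times\R$ is almost contact, hence contact by Gromov's $h$-principle \cite{EM}.
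By the theorem of Honda and Huang \cite{HH,EP}, the hypersurface $M\times\{0\}$ is
isotopic to a convex one. Near the latter the contact structure is defined by
$f\,dz+\beta$, with $f\in C^\infty(M)$ and $\beta\in\Omega^1(M)$. The contact
condition implies that $Y=f^{-1}(0)$ is a regular level, on which $\beta$ is a
contact form. It also implies that for small $\delta>0$ the sets
$\{\pm f\ge\delta\}$ are Liouville domains for the form $\beta/|f|$. By Gray's
theorem their boundaries are contactomorphic to $Y$.

We describe contact open books in a form adapted to our purpose. Let $(F,\lambda_F)$
be a Liouville domain with boundary $B$, and let $\psi$ be a symplectomorphism of
$\hat F$ supported in $F$. Let $\theta:T_\psi\to\R/2\pi\mathbb Z$ be the mapping torus of
$\psi$. Interpolating between $\lambda_F$ and $\psi^*\lambda_F$ gives a $1$-form
$\Lambda$ on $T_\psi$ such that $d\Lambda$ restricts to $d\lambda_F$ on the fibers and
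$\Lambda=\lambda_F$ on the end $(1,\infty)\times B\times S^1$. We put
$$
\mathcal X:=\big(T_\psi\times(0,\infty)\big)\cup\big((1,\infty)\times B\times\C\big),
\qquad \lambda:=\Lambda+p\,d\theta .
$$
Here $p$ is the coordinate on $(0,\infty)$, and the two pieces are glued by
$w=\sqrt{2p}\,e^{i\theta}\in\C$. The form $\omega=d\Lambda+dp\wedge d\theta$ is
symplectic. Let $\Theta$ be the vector field on $T_\psi$ with $i_\Theta d\Lambda=0$
and $d\theta(\Theta)=1$. Then
\begin{equation}\label{Theta}
i_{\partial_p}\omega=d\theta,\quad i_\Theta\omega=-dp,\quad V(p)=p+\Lambda(\Theta),
\end{equation}
where $V$ is the Liouville field of $\lambda$. The function $\Lambda(\Theta)$ has
compact support. On $(1,\infty)\times B\times\C$ the form $\omega$ is a product and
$V=\tau\partial_\tau+p\,\partial_p$.

We set $\tau:=1$ over $F$ and fix $K>4\max|\Lambda(\Theta)|$. Let
$Y(F,\psi)\subset\{\tau\le2,\ p\le K\}$ be the closed hypersurface obtained from
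$\{\max(\tau/2,p/K)=1\}$ by slightly rounding its corner, transversally to $V$. The
restriction of $\lambda$ to $Y(F,\psi)$ is the usual contact form of the open book
with page $F$ and monodromy $\psi$, cf.\ \cite[Section 7.3]{geiges}.

Let $\mathcal X^+$ be the closed region outside $Y(F,\psi)$. On $\mathcal X^+$ the
function $\max(\tau/2,p/K)$ is proper and grows exponentially along $V$, at a rate
between $1/2$ and $2$. Therefore the flow of $V$ identifies $(\mathcal X^+,\lambda)$
with the half $[1,\infty)\times Y(F,\psi)$ of the symplectization.

\begin{thm}[Giroux--Mohsen \cite{giroux}]\label{openbook}
Every closed contact manifold of dimension at least three is contactomorphic to
$Y(F,\psi)$ for some $F$ and $\psi$.
\end{thm}

\section{Action-angle coordinates at infinity}

\subsection{Construction of the coordinates}

\begin{defn}\label{def-aa}
Let $Y$ be a closed contact manifold of dimension $2n-1$. An \textsf{action-angle
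system} on $SY$ consists of continuous functions $p_1,\dots,p_n:SY\to[0,\infty)$,
with $p_a$ smooth on $U_a:=\{p_a>0\}$, and of smooth maps
$\theta_a:U_a\to\R/2\pi\mathbb Z$, such that:

i) all $p_a$ vanish for small $\tau$, and $\max_ap_a\to\infty$ uniformly as
$\tau\to\infty$;

ii) $V(p_a)>0$ on $U_a$;

iii) the vector fields on $U_a$ defined by $i_{P_a}\omega=d\theta_a$ and
$i_{\Theta_a}\omega=-dp_a$ satisfy, on $U_a\cap U_b$,
$$
dp_b(P_a)=d\theta_b(\Theta_a)=\delta_{ab},\quad d\theta_b(P_a)=dp_b(\Theta_a)=0 .
$$
\end{defn}

\begin{prop}\label{aa}
The symplectization of any closed contact manifold admits an action-angle system.
\end{prop}

\begin{proof}
We argue by induction on $n$. If $n=1$, each component of $SY$ is
$(0,\infty)\times S^1$ with $\lambda=\tau\,d\theta$, for a suitable contact form,
and we take $p_1=\max(\tau-1,0)$ and $\theta_1=\theta$.

Let $n\ge2$. By Theorem~\ref{openbook} we may assume that $Y=Y(F,\psi)$. By
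induction there is an action-angle system $(p_a,\theta_a)_{a<n}$ on $SB$, where
$B=\partial F$. Replacing $p_a$ by $\max(p_a-c,0)$ with $c$ large, we may assume
that $p_a=0$ for $\tau\le2$. We pull these functions back to
$(1,\infty)\times B\times\C$, extend $p_a$ by zero to $\mathcal X$, and add
$$
p_n:=\max(p-K,0),\quad\theta_n:=\theta .
$$
All $p_a$ vanish on $Y=\partial\mathcal X^+$. So we can restrict them to
$\mathcal X^+$ and extend them by zero to $SY$.

Property i) holds since $\max(\tau/2,p/K)$ is proper on $\mathcal X^+$. Properties
ii) and iii) for $a=b=n$ follow from (\ref{Theta}). Any other case concerns a subset
of $(1,\infty)\times B\times\C$. There $\omega$ and $V$ are sums of the
corresponding objects on $SB$ and on $\C$, and the claim follows from the induction
hypothesis.
\end{proof}

Let $W$ be a Liouville domain with boundary $Y$. We extend the $p_a$ by zero to
$\hat W$. Let $m\in\hat W$ and $S:=\{a\mid p_a(m)>0\}$. By property iii), near $m$
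there is an $\omega$-orthogonal decomposition
\begin{equation}\label{split}
T\hat W=T'\oplus\bigoplus_{a\in S}T_a,\qquad T_a:=\mathrm{span}\{P_a,\Theta_a\},
\end{equation}
where $T'$ is the common kernel of the forms $dp_a$, $d\theta_a$ $(a\in S)$, and
$\omega=dp_a\wedge d\theta_a$ on $T_a$.

\begin{notation}{\rm
Let $\mathcal C:=(0,\infty)\times S^1$, with coordinates $(p,\theta)$ and the
orientation $dp\wedge d\theta$. Consider a function on $\mathcal C$ which is
constant for $p\le1$, or a form which vanishes for $p\le1$. Its pullback by
$(p_a,\theta_a)$ extends to $\hat W$ by that constant, or by zero. We denote the
extension by a subscript $a$.}
\end{notation}

\subsection{A model for stably almost complex manifolds}\label{model}

Assume that $M$ is stably almost complex and write it as in Theorem~\ref{fold}.
Then $\hat W_+$ and $\hat W_-$ contain the same symplectization $SY$, on which we
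fix an action-angle system. Choose a smooth function $\phi$ which vanishes on
$[0,3]$, has $\phi'>0$ on $(3,\infty)$ and tends to infinity. We define smooth
functions on $\hat W_\pm$ by
$$
h:=\sum_a\phi(p_a),\qquad k:=\sum_a\phi'(p_a).
$$
The function $h$ is proper. Wherever $h>0$ we have $V(h)>0$ and $k>0$. So every
orbit of $V$ in $SY$ meets $\{h=1\}$ exactly once, transversally. It follows that
$M$ is diffeomorphic to the union of the two domains $\{h\le1\}\subset\hat W_\pm$
along this level set. We may therefore identify $M$ with the union of the
hypersurfaces
\begin{equation}\label{hypersurface}
\{h+x^2=1\}\subset\hat W_+\times(-1,\infty),\qquad
\{h+x^2=1\}\subset\hat W_-\times(-\infty,1),
\end{equation}
where $x$ is the coordinate on the second factor. They are glued over $|x|<1$, where
both lie in $SY\times(-1,1)$.

A pair of functions or forms on $\hat W_+$ and $\hat W_-$ which agree on $SY$ pulls
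back to $M$. This applies to $\omega$ and to all objects carrying a subscript $a$,
and we omit the pullback signs. The projections to $\hat W_\pm$ are local
diffeomorphisms away from $x=0$. In particular, dense open sets have dense preimages
in $M$.

The next lemma will give non-degeneracy in both of our constructions.

\begin{lem}\label{volume}
Let $\mathfrak a$ be a vector space of dimension $2l-2n\ge0$. Let $\omega'$ and
$\sigma$ be a $2$-form and a $1$-form on the bundles $T\hat W_\pm\oplus\mathfrak a$,
defined over dense open sets, and let $G$ be a smooth function on $\hat W_\pm$. We
assume that these data agree on $SY$ and that:

a) $G\,(\omega')^l$ extends to a nowhere vanishing form of top degree;

b) the section $Z$ defined by $i_Z\omega'=\sigma$ satisfies $dp_a(Z)=1$ where $p_a>3$.

\noindent Put
\begin{equation}\label{Xi}
\Xi:=x\,\frac{(\omega')^l}{l!}-dx\wedge\sigma\wedge\frac{(\omega')^{l-1}}{(l-1)!}.
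\end{equation}
Then $G\,\Xi$ extends to a nowhere vanishing form of top degree on
$TM\oplus\mathfrak a$.
\end{lem}

\begin{proof}
Let $\mu:=(\omega')^l/l!$, so that $\Xi=x\mu-dx\wedge i_Z\mu$. Condition b) gives
$dh(Z)=k$. Hence, on $\hat W_\pm\times\R$,
$$
d(h+x^2)\wedge G\,\Xi=(2x^2+k)\,dx\wedge G\mu .
$$
A form of top degree on the hypersurface (\ref{hypersurface}) is determined by its
product with $d(h+x^2)$. The function $2x^2+k$ is positive on $M$, because $x=0$
implies $h=1$ and so $k>0$. The claim follows from a).
\end{proof}

\section{Log symplectic structures}

Functions $x_0,\dots,x_N$ on $M$ have \textsf{normal crossings} if, at every point,
those which vanish have linearly independent differentials. The vector fields tangent
to all their zero sets are then the sections of a vector bundle, the
\textsf{log tangent bundle}, on which the forms $dx_j/x_j$ are smooth. A
\textsf{log symplectic form} is a closed non-degenerate $2$-form $\varpi$ on this
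bundle \cite{GLPR}. Non-degeneracy means that $x_0\cdots x_N\,\varpi^n$ extends to a
volume form on $M$. The inverse of $\varpi$ is a smooth Poisson structure.

\begin{thm}\label{log}
For a closed connected manifold $M$ of dimension $2n$ the following are equivalent:

i) $M$ is stably almost complex;

ii) there are functions $x_0,\dots,x_{2n}$ with normal crossings, a smooth closed
$2$-form $\beta$ and constants $c_{jk}$ such that
\begin{equation}\label{varpi}
\varpi=\beta+\sum_{j<k}c_{jk}\,\frac{dx_j}{x_j}\wedge\frac{dx_k}{x_k}
\end{equation}
is a log symplectic form;

iii) $M\times\Aff^{2n+1}$ admits a symplectic form invariant under the left action of
$\Aff^{2n+1}$.
\end{thm}

\begin{proof}
i) $\Rightarrow$ ii). We use the model of Section~\ref{model}. Choose a smooth map
$(y,z):\mathcal C\to\R^2$ which equals $(1,1)$ for $p\le1$, equals
$e^p(\cos\theta,\sin\theta)$ for $p\ge3$, and restricts to an orientation preserving
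diffeomorphism from $\{p>1\}$ onto $\R^2\setminus\{(1,1)\}$. Such a map is obtained
by composing a radial map, which collapses $\{p\le1\}$ to the origin, with a
compactly supported diffeomorphism of the plane. Let $\chi(p)\ge0$ be equal to $1$
for $p\le1$ and supported where $y,z>0$ and $p<3$. The form
$$
\nu:=\chi\,dp\wedge d\theta+\frac{dy}{y}\wedge\frac{dz}{z}
$$
equals $dp\wedge d\theta$ for $p\le1$, and $yz\,\nu$ is a positive area form on
$\mathcal C$. For $p\ge3$ we have $\nu=dp\wedge d\log|\tan\theta|$ and
$dz/z-dy/y=d\log|\tan\theta|$.

On $\hat W_\pm$ we define the closed forms
$$
\omega':=\omega+\sum_a(\nu-dp\wedge d\theta)_a,\qquad
\sigma:=\sum_a\Big(\frac{dz_a}{z_a}-\frac{dy_a}{y_a}\Big).
$$
The decomposition (\ref{split}) is orthogonal for $\omega'$, which restricts to
$\omega$ on $T'$ and to $\nu$ on each $T_a$. So condition a) of Lemma~\ref{volume}
holds with $\mathfrak a=0$ and $G=\prod_ay_az_a$. Where $p_a>3$, the
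$T_a$-component of $Z$ is $P_a$, which gives condition b). The closed form
$$
\varpi:=\omega'-\frac{dx}{x}\wedge\sigma
$$
on $M$ satisfies $x\,\varpi^n/n!=\Xi$. By Lemma~\ref{volume}, $xG\,\varpi^n$ extends
to a volume form. Clearly $\varpi$ has the form (\ref{varpi}) with respect to the
$2n+1$ functions $x,y_a,z_a$.

It remains to check that these have normal crossings. By (\ref{split}), the
functions $y_a,z_a$ have normal crossings on $\hat W_\pm$. This settles the points of
$M$ with $x\ne0$. At a point with $x=0$ we have $TM=\ker dh\oplus\R\partial_x$, and
$p_a>3$ for some $a$. The vector $P_a$ satisfies $dh(P_a)>0$. It annihilates
$dy_b,dz_b$ for $b\neq a$, while $P_a(y_a)=y_a$ and $P_a(z_a)=z_a$. So it annihilates
the differentials of all those $y_b,z_b$ which vanish at the point. These
differentials therefore remain independent on $\ker dh$, and $dx$ is independent of
them.

ii) $\Rightarrow$ iii). Let $\epsilon_j,f_j$ be left-invariant $1$-forms on the
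$j$-th factor $\Aff$, with $d\epsilon_j=0$ and $df_j=\epsilon_j\wedge f_j$. The form
$$
\beta+\sum_{j<k}c_{jk}\,\epsilon_j\wedge\epsilon_k+\sum_j(dx_j+x_j\epsilon_j)\wedge f_j
$$
is invariant. It is closed, since its last term is $\sum_jd(x_jf_j)$. Consider the
bundle $TM\oplus\R^{2n+1}$, where the $\epsilon_j$ are the coordinates on the second
summand. Because of the normal crossings, the forms $dx_j+x_j\epsilon_j$ are
pointwise independent on it. Their common kernel is identified with the log tangent
bundle by $\epsilon_j=-dx_j/x_j$. On this kernel the first two terms restrict to
$\varpi$. Hence the form is non-degenerate.

iii) $\Rightarrow$ i). Along $M\times\{1\}$ the form makes $TM\oplus\R^{4n+2}$ a
symplectic, hence complex, vector bundle.
\end{proof}

\section{Generalized complex structures}

\subsection{The existence theorem}

\begin{thm}\label{main}
Let $\g$ be either $\mathfrak{sl}(2,\R)\oplus\R^5$, with any invariant scalar product
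of neutral signature, or the solvable quadratic Lie algebra $\g_0$ of
Section~\ref{algebras}. For a closed connected manifold $M$ of even dimension the
following are equivalent:

i) $E_\g(M)$ admits a generalized complex structure;

ii) $E_\g(M)$ admits a generalized almost complex structure;

iii) $M$ is stably almost complex.
\end{thm}

The implication i) $\Rightarrow$ ii) is trivial. A generalized almost complex
structure reduces the structure group of $E_\g(M)$ to a pseudo-unitary group, and
further to its maximal compact subgroup. So $E_\g(M)$ has a maximal positive definite
subbundle which is complex. All maximal positive definite subbundles are isomorphic
to $TM\oplus\R^4$, which proves ii) $\Rightarrow$ iii).

We now assume iii) and use the model of Section~\ref{model}. By
Remark~\ref{scale} and Section~\ref{algebras}, it suffices to construct a
generalized complex structure on $E_{\g_t}(M)$ for all $t$ near $0$. We define a
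spinor and verify the hypotheses of Lemma~\ref{criterion} in the next two subsections.

\subsection{The spinor and its non-degeneracy}

Let $\Delta$ be an open disc with closure in $\{1<p<3\}\subset\mathcal C$. We choose a
smooth map $s:\mathcal C\to\C\cup\{\infty\}=\mathbb{CP}^1$ which equals $1$ outside
$\Delta$ and restricts to an orientation preserving diffeomorphism from $\Delta$ onto
$\mathbb{CP}^1\setminus\{1\}$. At every point, $ds$ is then either zero or an
orientation preserving isomorphism.

We also choose a smooth function $u:\mathcal C\to\C$ such that $u=1$ for $p\le1$,
$u=e^{i\theta}$ for $p\ge3$, $u=s$ near $s^{-1}(0)$, and $u$ has no other zeros. This
is possible because the winding number of $e^{i\theta}$ equals the index of the zero
of $s$. The function $v:=u/s$ is smooth. It vanishes only at $s^{-1}(\infty)$, where
it is a non-vanishing multiple of $1/s$.

Let $\mathfrak a:=\mathrm{span}\{e_3,e_4\}$ and $g:=\prod_{a=1}^nu_av_a$. On the dense
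open set $\{g\ne0\}$ we define the following closed forms on
$T\hat W_\pm\oplus\mathfrak a$:
\begin{gather*}
\zeta_0:=e^3+ie^4,\qquad
\zeta_a:=\frac{ds_a}{s_a}=\frac{du_a}{u_a}-\frac{dv_a}{v_a}\quad(1\le a\le n),\\
\Pi:=\sum_{0\le a<b\le n}\zeta_a\wedge\zeta_b,\qquad
\Omega':=i(\omega+e^3\wedge e^4)+\Pi,\qquad
A:=\sum_{a=1}^n\frac{du_a}{u_a}.
\end{gather*}

\begin{lem}\label{nondeg}
The forms $\omega':=\im\Omega'$ and $\sigma:=\im A$ and the function $G:=|g|^2$
satisfy the hypotheses of Lemma~\ref{volume}, with $l=n+1$.
\end{lem}

\begin{proof}
Where $p_a>3$ we have $\zeta_a=0$ and $u_a=e^{i\theta_a}$. Hence
$i_{\Theta_a}\omega'=-dp_a$ and
$dp_a(Z)=\omega'(Z,\Theta_a)=\sigma(\Theta_a)=1$. This is condition b).

To prove a), we fix $m\in\hat W_\pm$ and use the decomposition (\ref{split}), to which
we add $T_0:=\mathfrak a$. Near $m$ we have $\zeta_a=0$ for $a\notin S\cup\{0\}$, while
for $a\in S\cup\{0\}$ the form $\zeta_a$ vanishes on all summands other than $T_a$. Let
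$$
I:=\{a\in S\mid s_a(m)\in\{0,\infty\}\}.
$$
For $a\in I$ let $R_a,R_a'$ be the sections of $T_a$ with $\zeta_a(R_a)=1$ and
$\zeta_a(R_a')=i$. Up to sign, they generate the dilations and the rotations of the
local coordinate $s^{\pm1}$ on $\mathcal C$. So they are smooth and vanish at $m$. We
complete them with local frames of $T'$, of $T_0$ and of $T_a$, $a\in S\setminus I$.

The determinant of the resulting system of sections, with respect to an ordinary
frame, is $|g|^2$ times a smooth non-vanishing function. The values of the $\zeta_a$
on this system are smooth near $m$, and hence so is the matrix of $\omega'$. It
therefore suffices to show that this matrix is non-degenerate at $m$. We regard it as
a skew-symmetric form on the vector space
$$
\mathcal V=\mathcal V'\oplus\mathcal V_0\oplus\bigoplus_{a\in S}\mathcal V_a
$$
which has the sections of our system as a basis. The $\zeta_a$ are linear forms on
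$\mathcal V$.

We define a complex structure $J$ on $\mathcal V$ which preserves the summands:
\begin{itemize}
\item on $\mathcal V'$ it is compatible with $\omega$;
\item $Je_3=e_4$, and $JR_a=R_a'$ for $a\in I$;
\item on $\mathcal V_a$, $a\in S\setminus I$, it induces the orientation
$dp_a\wedge d\theta_a$ and makes $\zeta_a$ complex linear.
\end{itemize}
The last choice is possible since $ds$ is zero or orientation preserving. Then $\Pi$
is complex bilinear. The form $\omega_+:=\omega+e^3\wedge e^4$ has kernel
$\mathcal V_I:=\bigoplus_{a\in I}\mathcal V_a$, and $\omega_+(X,JX)>0$ for all
$X\notin\mathcal V_I$.

Let $X$ lie in the kernel of $\omega'=\omega_++\im\Pi$. As $\Pi(X,JX)=0$, we obtain
$\omega_+(X,JX)=0$, so that $X\in\mathcal V_I$. Then $\im\Pi(X,\cdot)=0$, and by
complex linearity $\Pi(X,\cdot)=0$. Put $\xi_a:=\zeta_a(X)$, which vanishes unless
$a\in I$. Evaluating $\Pi(X,\cdot)$ on $\mathcal V_b$ gives
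$$
\sum_{a<b}\xi_a-\sum_{a>b}\xi_a=0,\qquad b\in I\cup\{0\}.
$$
Subtracting the equations for two consecutive elements $b<b'$ of $I\cup\{0\}$ we find
$\xi_b+\xi_{b'}=0$. Since $\xi_0=0$, all $\xi_a$ vanish, and thus $X=0$.
\end{proof}

We now pull these forms back to $M$ and define, on $\A=TM\oplus\h$,
\begin{equation}\label{spinor}
\Psi_t:=i\,(dx+xe^1+txA)\wedge e^2,\qquad
\Omega_t:=\Omega'+e^1\wedge A+\Psi_t,\qquad \rho_t:=g\,e^{\Omega_t}.
\end{equation}

\begin{lem}\label{smooth}
The spinor $\rho_t$ extends smoothly to $M$. For all $t$ near $0$ the pairing
$(\rho_t,\bar\rho_t)$ vanishes nowhere.
\end{lem}

\begin{proof}
The form $\Omega_t$ is a polynomial in the $1$-forms $du_a/u_a$ and $dv_a/v_a$, whose
coefficients are smooth forms. Each of these $1$-forms occurs at most once in each
monomial of $e^{\Omega_t}$. So $\rho_t$ is smooth on $M$, and it depends polynomially
on $t$.

For $t=0$ we have
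$\im\Omega_0=\omega'+e^1\wedge\sigma+(dx+xe^1)\wedge e^2$. Collecting the terms which
contain both $e^1$ and $e^2$, we obtain
$$
\frac{(\im\Omega_0)^{n+2}}{(n+2)!}=e^1\wedge e^2\wedge\Xi,
$$
with $\Xi$ as in (\ref{Xi}). By (\ref{mukai}),
$$
(\rho_0,\bar\rho_0)=(-2i)^{n+2}\,e^1\wedge e^2\wedge|g|^2\,\Xi .
$$
This vanishes nowhere, by Lemmas~\ref{volume} and \ref{nondeg}. As $M$ is compact, the
same holds for all $t$ near $0$.
\end{proof}

\subsection{Integrability}

\begin{lem}\label{integrable}
On the set $\{g\neq0\}$ we have $D_te^{\Omega_t}=itx\,e^2\wedge e^{\Omega_t}$.
\end{lem}

\begin{proof}
The form $\Omega'$ involves neither $e^1$ nor $e^2$, and
\begin{equation}\label{expand}
e^{\Omega_t}=e^{\Omega'}\wedge(1+e^1\wedge A)\wedge(1+\Psi_t).
\end{equation}
The first two factors are closed. Since $\Psi_t=i(d+tA\wedge)(xe^2)$ and $dA=0$, we
have $d\Psi_t=-tA\wedge\Psi_t$. Using $A\wedge A=0$ we obtain
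$$
de^{\Omega_t}=-it\,A\wedge(dx+xe^1)\wedge e^2\wedge e^{\Omega'}.
$$
The part of (\ref{expand}) which contains both $e^1$ and $e^2$ is
$i\,e^1\wedge e^2\wedge(x+A\wedge dx)\wedge e^{\Omega'}$. Hence
$$
t\,e^2\wedge i_{e_2}i_{e_1}e^{\Omega_t}=it\,e^2\wedge(x+A\wedge dx)\wedge e^{\Omega'}.
$$
In the sum (\ref{Dt}) the terms containing $dx$ cancel, and there remains
\[
D_te^{\Omega_t}=itx\,e^2\wedge(1+e^1\wedge A)\wedge e^{\Omega'}
=itx\,e^2\wedge e^{\Omega_t}.\qedhere
\]
\end{proof}

By Lemmas~\ref{criterion}, \ref{smooth} and \ref{integrable}, the annihilator of
$\rho_t$ is a generalized complex structure on $E_{\g_t}(M)$ for all $t$ near $0$.
This concludes the proof of Theorem~\ref{main}.

\subsection{Examples and consequences}

\begin{exa}{\rm
Theorems~\ref{log} and \ref{main} apply to all closed orientable four-manifolds and
to all closed $\mathrm{spin}^c$ six-manifolds, since these are stably almost complex.
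They also apply to every homotopy sphere of even dimension, which is stably
parallelizable. The spheres $S^4$ and $S^{2n}$, $n\ge4$, are not almost complex. So
they carry no generalized complex structure on any exact Courant algebroid, and by
\cite{MO} no log symplectic structure with smooth singular locus.}
\end{exa}

\begin{rem}{\rm
For $\g=\g_0$, Theorem~\ref{main} says that $M$ is stably almost complex if and only if
$M\times\Aff\times T^2$ has a generalized complex structure, in the original sense of
\cite{hitchin,gualtieri}, which is invariant under $\Aff\times T^2$.

For $t\neq0$ we have $\g_t\cong\mathfrak{gl}(2,\R)\oplus\R^{2,2}$. The sections of
$E_{\g_t}(M)$ are then the $T^2$-invariant sections of
$E_{\mathfrak{gl}(2,\R)}(M\times T^2)$. Hence the latter algebroid has an invariant
generalized complex structure whenever $M$ is stably almost complex. By the
isomorphism of invariant sections constructed in \cite{CD}, so does each of its
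$T$-duals.}
\end{rem}

The Lie algebra can also be taken semi-simple. The Courant algebroid is then heterotic,
in the wider sense considered at the end of \cite{CD}.

\begin{cor}\label{heterotic}
Let $\g'=\mathfrak{sl}(2,\R)\oplus\mathfrak{su}(3)\oplus\mathfrak{su}(2)^3$, with an
invariant scalar product which has signature $(2,1)$ on the first summand, is positive
on the second and is negative on the third. Then $E_{\g'}(M)$ admits a generalized
complex structure if and only if $M$ is stably almost complex.
\end{cor}

\begin{proof}
The algebra $\g'$ has signature $(10,10)$, and necessity is proved as for
Theorem~\ref{main}. Conversely, let $\mathfrak t$ be a Cartan subalgebra of
$\mathfrak{su}(3)\oplus\mathfrak{su}(2)^3$ and let $\mathfrak n\subset\g'\otimes\C$ be
the sum of the positive root spaces. The subalgebra
$\g:=\mathfrak{sl}(2,\R)\oplus\mathfrak t$ is isomorphic to
$\mathfrak{sl}(2,\R)\oplus\R^5$ and has signature $(4,4)$. By Theorem~\ref{main} there is
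a generalized complex structure $L$ on $E_\g(M)$.

We have $\g'\otimes\C=(\g\otimes\C)\oplus\mathfrak n\oplus\bar{\mathfrak n}$. The
subalgebra $\mathfrak n$ is isotropic, orthogonal to $\g$ and normalized by $\g$. So
$L\oplus\mathfrak n$ is maximal isotropic and transverse to its conjugate, and by
(\ref{dorfman}) its sections are closed under the Dorfman bracket.
\end{proof}

\end{document}
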